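\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\can}{\mathrm{can}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Coh}{Coh}
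\DeclareMathOperator{\Cusp}{Cusp}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{corb}{Corollary~B}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{A derived McKay correspondence for orbifolds with singular fixed-point quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the derived McKay correspondence for reflection groups of rank two to orbifolds of any dimension, with no smoothness assumption on the quotient or on the fixed-point quotients. The local reflection groups may be any products of complex reflection groups of rank at most two and Weyl groups of type $A$, $D$, $E$. Under a numerical condition, the other Weyl groups and the groups $G(m,1,n)$ are allowed too. When $X/G$ is smooth, we obtain a semiorthogonal decomposition
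\[
D^G(X)=\langle D(Y_1^{\can}),\ldots,D(Y_N^{\can})\rangle,
\]
where the $Y_i^{\can}$ are the canonical stacks of distinct connected components of the varieties $X^g/C(g)$. In general, the same statement holds relative to the canonical stack of $X/G$. The theorem applies to all finite groups of automorphisms of algebraic tori and of abelian varieties without CM elliptic factors, and to all orthogonal modular orbifolds of dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G\leq\GL(2,\C)$ be one of the groups $G(2m,m,2)$, $G_{12}$, $G_{13}$, $G_{22}$. Bhaduri, Davidov, Faber, Honigs, McDonald, Overton-Walker and Spence \cite[Theorem~A]{BDF} found a semiorthogonal decomposition
\begin{equation}\label{eq:source}
D^G(\C^2)=\langle D(B_1),\ldots,D(B_r),E_1,\ldots,E_n,D(\C^2/G)\rangle.
\end{equation}
Here the $B_i$ are the normalized components of the branch divisor, the $E_i$ are exceptional, and the number of pieces is the number of irreducible representations of $G$. This is an instance of a conjecture of Polishchuk and Van den Bergh, which we state in the form given to it by Pan.

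\begin{conj}[{\cite{PV,Pan}}]\label{conj}
Let a finite group $G$ act effectively on a smooth quasi-projective variety $X$, and assume that every quotient $X^g/C(g)$ of a fixed locus by its centralizer is smooth. Then $D^G(X)$ has a semiorthogonal decomposition into the derived categories of the connected components of $\bigsqcup_{[g]}X^g/C(g)$.
\end{conj}

The smoothness assumption is restrictive. It fails as soon as one stabilizer is not generated by reflections. It also fails for the Weyl group of type $D_4$ acting on $\C^4$, where an element of order three has fixed-point quotient $\C^2/\{\pm1\}$. Polishchuk and Van den Bergh ask what can be said without it \cite[Introduction]{PV}. Our main result gives an answer for a large class of actions: a singular component is replaced by its canonical stack, which then absorbs some of the smaller components.

To state it, let $\cX$ be an orbifold, for instance $[X/G]$, and let $p\colon\cX\to\cZ$ be the morphism to the canonical stack of its coarse space. The relative stabilizer of $p$ at a point $x$ is the subgroup $W_x$ of the stabilizer generated by the reflections of $T_x\cX$. Let $\cE\to\cZ$ be the relative coarse space of the relative inertia stack of $p$. It is finite and representable over $\cZ$, and its points over $x$ are the conjugacy classes of $W_x$. If $\cX=[X/G]$ and $X/G$ is smooth, then
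\[
\cZ=X/G,\qquad \cE=\bigsqcup_{[g]}X^g/C(g).
\]
Each connected component $Y$ of $\cE$ has quotient singularities, and so has a canonical stack $Y^{\can}$.

A \emph{weighting} of $\cX$ assigns a positive real number to each irreducible component of the branch divisor. It gives a weight to each mirror (reflecting hyperplane) of each $W_x$. We call the weighting \emph{standard} if every irreducible factor of every $W_x$ is one of the following:
\begin{enumerate}[(i)]
\item a complex reflection group of rank at most two, with any weights;
\item the Weyl group of a simple Lie algebra, where the mirror of a root $\alpha$ has weight $(\alpha^\vee,\alpha^\vee)$ for some invariant inner product;
\item the group $G(m,1,n)$ with $m,n\geq2$, where the weight of the coordinate hyperplanes exceeds $n^3$ times the weight of the other mirrors.
\end{enumerate}
In particular, the constant weighting is standard whenever all factors of rank at least three have type $A$, $D$ or $E$.

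\begin{thma}
Let $\cX$ be an orbifold that admits a standard weighting. There are distinct connected components $Y_1,\ldots,Y_N$ of $\cE$ and a semiorthogonal decomposition
\[
D(\cX)=\langle D(Y_1^{\can}),\ldots,D(Y_N^{\can})\rangle,
\]
whose embeddings come from exact functors on coherent sheaves and are linear over $\cZ$. Moreover:
\begin{enumerate}[(a)]
\item $Y_N=\cZ$, and the last piece is $p^*D(\cZ)$.
\item For each component $B\subset\cZ$ of the branch divisor, with ramification index $e$, exactly $e-1$ of the $Y_i$ are the normalization of $B$.
\item If $\cE$ is smooth, then $Y_i^{\can}=Y_i$ and every connected component of $\cE$ occurs.
\end{enumerate}
\end{thma}

For reflection groups of rank two this recovers \eqref{eq:source}; see Remark~\ref{rmk:ranktwo}. Every orbifold satisfies the hypothesis outside a closed substack of codimension at least three. For several classical families it holds everywhere.

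\begin{corb}
The conclusion of Theorem~A holds for the following orbifolds:
\begin{enumerate}[(a)]
\item $[X/G]$, where $G$ is any finite group of automorphisms of the variety $X=(\C^*)^n$;
\item $[X/G]$, where $X$ is an abelian variety containing no elliptic curve with complex multiplication, and $G$ is any finite group of automorphisms of the variety $X$;
\item $[\mathbb D/\Gamma]$, where $\mathbb D$ is the period domain of a lattice $L$ of signature $(2,n)$, $n\geq3$, and $\Gamma$ is the image in $\operatorname{Aut}(\mathbb D)$ of any subgroup of finite index in $\mathrm O^+(L)$.
\end{enumerate}
\end{corb}

The proof attaches a \emph{level} to each irreducible representation of each $W_x$. The levels define a chain of ideals in the skew group algebra, and they are compatible with induction from parabolic subgroups. This compatibility lets us glue the local chains, and it puts the resulting pieces in a single global order.

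The closest earlier work is that of Polishchuk and Van den Bergh \cite{PV}. Building on ideas of Kato \cite{Kato} and Rider, they used the Springer correspondence to decompose the equivariant derived category of the linear action of any Weyl group. They observed that in types $D$ and $E$ noncommutative resolutions appear and absorb other pieces, and they globalized their construction in type $A$, to powers of a curve. Section~\ref{app:weyl} begins by recasting their local decomposition as a chain of ideals. What we add is a refinement of that chain, the choice of levels, the gluing on an arbitrary orbifold, and the identification of the global pieces. In rank two, our construction adapts the arguments of Dlab--Ringel \cite{DR} and K\"onig--Wiedemann \cite{KW} for algebras of global dimension two. Its first step is the quotient algebra studied by Buchweitz, Faber and Ingalls \cite{BFI}. The idea of passing from linear to global actions by descent is raised in \cite{Krug}, and the passage from sheaves of algebras to stacks follows the pattern of \cite{RV,FIOS}.

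We do not prove Theorem~A for all orbifolds. The irreducible factors left out are the groups $G(m,p,n)$ with $p>1$, $m>2$, $n\geq3$, and the exceptional groups of rank at least three that are not Weyl groups. We also do not know whether the conditions on weights in (ii) and (iii) are needed.

\subsection*{Outline of paper}
Section~\ref{sec:history} reviews earlier results. Section~\ref{sec:groups} introduces levels and derives their consequences for reflection groups. Section~\ref{sec:orbifolds} describes orbifolds by sheaves of algebras. Section~\ref{sec:sod} contains the decomposition lemma and the strategy of the proof. Theorem~A and Corollary~B are proved in Section~\ref{sec:proof}. The levels are constructed, one family of groups at a time, in Appendix~\ref{app}.

\subsection{Conventions and notation}
The ground field is $\C$. A reflection may have any finite order. An \emph{orbifold} is a smooth, connected, separated Deligne--Mumford stack of finite type with trivial generic stabilizer. A finite linear group is \emph{small} if it contains no reflection. If a scheme or stack $Y$ is \'etale locally $U/\Gamma$, with $U$ a vector space and $\Gamma$ small, then $Y^{\can}\to Y$ is the morphism that is locally $[U/\Gamma]\to U/\Gamma$; see \cite[\S4]{FMN}. We write $D(-)$ for the bounded derived category of coherent modules. As usual, we identify it with the derived category of \'etale sheaves of modules with bounded coherent cohomology. In $\langle\cA_1,\ldots,\cA_N\rangle$ there are no morphisms from right to left.

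\section{Historical overview}\label{sec:history}

For a finite subgroup $G\leq\SL(2,\C)$, Kapranov and Vasserot \cite{KV} identified $D^G(\C^2)$ with the derived category of the minimal resolution of $\C^2/G$. For small subgroups of $\GL(2,\C)$, Ishii and Ueda \cite{IU} showed that the two categories differ by an exceptional collection. Reflections contribute further pieces supported on the branch divisor. When that divisor has simple normal crossings, these pieces are described by the decomposition of a root stack \cite{IU,BLS}. Kawamata treated all finite subgroups of $\GL(2,\C)$ and $\GL(3,\C)$ by birational methods \cite{Kaw16,Kaw18}.

Polishchuk and Van den Bergh \cite{PV} proved their conjecture for the Weyl groups of types $A$, $B$, $G_2$, $F_4$, for $G(m,1,n)$, and for symmetric powers of curves. In rank two, the work \cite{BDF} followed results of Potter \cite{Pot} and Lim--Rota \cite{LR}. Krug \cite{Krug} then settled all the groups $G(m,p,2)$, while Ishii and Nimura \cite{IN} settled all reflection groups of rank two and the real ones of rank three. Pan \cite{Pan} showed that the original conjecture, which asks for one piece per conjugacy class, fails for some actions on curves. This is the reason for the connected components in Conjecture~\ref{conj}.

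\section{Reflection groups and levels}\label{sec:groups}

\subsection{Heredity idempotents}
An idempotent $e$ of a noetherian algebra $C$ is a \emph{heredity idempotent} if $Ce$ and $eC$ are projective over $eCe$, and the multiplication map $Ce\otimes_{eCe}eC\to C$ is injective. The ideal $J=CeC$ is then idempotent and projective as a left module. Hence $C/J\otimes^{\mathbf L}_CC/J=C/J$, and
\begin{equation}\label{eq:ext}
\Ext^*_{C/J}(M,M')=\Ext^*_C(M,M')\qquad\text{for all $C/J$-modules $M,M'$.}
\end{equation}

\begin{lem}\label{lem:refine}
Let $e$ be a heredity idempotent of $C$, and let $f$ be a heredity idempotent of $B=eCe$. Then $f$ is a heredity idempotent of $C$, and $e$ is a heredity idempotent of $C/CfC$ with corner algebra $B/BfB$.
\end{lem}

\begin{proof}
The modules $Cf=Ce\otimes_BBf$ and $fC=fB\otimes_BeC$ are projective over $fBf$. Apply the exact functor $Ce\otimes_B(-)\otimes_BeC$ to
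\[
0\to Bf\otimes_{fBf}fB\to B\to B/BfB\to0.
\]
It shows that $Cf\otimes_{fBf}fC$ injects into $CeC$, with quotient $Ce\otimes_B(B/BfB)\otimes_BeC$. Both claims follow.
\end{proof}

\begin{lem}\label{lem:ideals}
Let $C$ be a finite algebra over a commutative noetherian ring. Two idempotent ideals of $C$ that annihilate the same simple modules are equal.
\end{lem}

\begin{proof}
Modulo either ideal, the other is idempotent and lies in the Jacobson radical. It therefore vanishes by Nakayama's lemma.
\end{proof}

\subsection{Levels}
A \emph{weighted reflection group} is a finite reflection group $W\leq\GL(V)$ with a positive, $W$-invariant function $\ell$ on its mirrors. We call it \emph{standard} if its irreducible factors are as in (i)--(iii). Isomorphisms are linear isomorphisms that respect the groups and the weights. By Steinberg's theorem, each stabilizer $W_v\leq\GL(V)$ is again a weighted reflection group, and it is standard if $W$ is.

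Put $A=\C[V]\rtimes W$ and $R=\C[V]^W$. The simple $A$-modules are
\[
L(v,\sigma)=\Ind_{W_v}^W(\C_v\otimes\sigma),\qquad v\in V,\quad\sigma\in\Irr W_v.
\]
Order $\R^2$ lexicographically. Given a function $\nu_W\colon\Irr W\to\R^2$, let $e_a\in\C W$ be the sum of the central idempotents of the representations $\chi$ with $\nu_W(\chi)=a$, and set
\[
I_{<a}=\sum_{b<a}Ae_bA,\qquad A_a=A/I_{<a},\qquad B_a=e_aA_ae_a.
\]

\begin{prop}\label{prop:levels}
One can choose a function $\nu_W$, called the level, for every standard weighted reflection group so that the following hold.
\begin{enumerate}
\item[\textup{(L1)}] The level is invariant under isomorphisms and additive over irreducible factors.
\item[\textup{(L2)}] For $v\in V$ and $\sigma\in\Irr W_v$, the level $\nu_{W_v}(\sigma)$ is the least level of a constituent of $\Ind_{W_v}^W\sigma$.
\item[\textup{(L3)}] Each $e_a$ is a heredity idempotent of $A_a$. The algebra $B_a$ is graded Morita equivalent over $R$ to a finite product of algebras $\C[U]\rtimes\Gamma$, where $\C[U]$ is a polynomial ring on generators of positive degree and $\Gamma\leq\GL(U)$ is small.
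\item[\textup{(L4)}] The trivial representation has level $0$, and all others have positive level.
\end{enumerate}
\end{prop}

The proof is given in Appendix~\ref{app}. Property (L2) says that
\begin{equation}\label{eq:kill}
I_{<a}\cdot L(v,\sigma)=0\quad\Longleftrightarrow\quad\nu_{W_v}(\sigma)\geq a.
\end{equation}
We call the indecomposable direct factors of the algebras $B_a$ \emph{blocks}. Each $\chi\in\Irr W$ belongs to one block. The representations in a block equivalent to $\C[U]\rtimes\Gamma$ correspond to $\Irr\Gamma$.

Write $V=V^W\oplus V'$. We call $\chi$ \emph{cuspidal} if its block for the action on $V'$ is finite-dimensional. Its block for the action on $V$ is then $\C[V^W]\otimes\End(\chi)$. A conjugacy class $[w]$ is \emph{elliptic} if $V^w=V^W$. Denote the two resulting sets by $\Cusp(W)$ and $\Ell(W)$. Each is the product of the corresponding sets for the irreducible factors.

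\subsection{Symmetries}
Let $N\leq\GL(V)$ be the automorphism group of a standard weighted reflection group $W$. The next two lemmas will control the monodromy along the strata of an orbifold.

\begin{lem}\label{lem:extend}
If $W$ acts irreducibly, then $N/\C^*W$ is isomorphic to a subgroup of $S_3$. For any standard $W$, each $\sigma\in\Irr W$ extends to an algebraic representation of its stabilizer $N_\sigma$.
\end{lem}

\begin{proof}
The quotient is trivial in rank one. It is also trivial in case (iii), where $N$ consists of the monomial matrices normalizing $W$. In case (ii), the weights determine the coroots up to a common scalar, so the quotient is the group of diagram automorphisms. In rank two, let $\overline W$ be the image of $W$ in $\PGL(2,\C)$. It is not cyclic. Its normalizer modulo $\overline W$ is $S_3$ if $\overline W$ is the Klein four-group, and has order at most two otherwise. This proves the first claim.

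Suppose that $W$ acts irreducibly. Extend $\sigma$ to $\C^*W$ by a character of $\C^*$. The isomorphism class of this extension is fixed by $N_\sigma$. The obstruction to extending further lies in $H^2(N_\sigma/\C^*W,\C^*)$, which vanishes for every subgroup of $S_3$. In general, $N_\sigma$ is the product of $\GL(V^W)$ and of wreath products of such stabilizers with symmetric groups. We take the tensor product of the extensions, with the symmetric groups permuting the factors.
\end{proof}

\begin{lem}\label{lem:elliptic}
There are injections $\Cusp(W)\to\Ell(W)$ that commute with all isomorphisms of standard weighted reflection groups.
\end{lem}

\begin{proof}
It suffices to find an $N$-equivariant injection when $W$ acts irreducibly. For $\sigma$ cuspidal, the module $\Delta_\sigma=A_{\nu(\sigma)}\otimes_{\C W}\sigma$ is finite over its block, hence finite-dimensional. Let $\tau$ be cuspidal with $\nu(\tau)\geq\nu(\sigma)$. By \eqref{eq:ext},
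\[
\Ext_A^*(\Delta_\sigma,\Delta_\tau)=\Hom_W(\sigma,\Delta_\tau),
\]
which is $\C$ if $\tau=\sigma$ and zero otherwise. Thus the Euler form on the $\Delta_\sigma$ is unitriangular. By the Koszul resolution, the Euler pairing of finite-dimensional modules with characters $\phi,\psi$ is
\[
\frac1{|W|}\sum_{w\in W}\overline{\phi(w)}\,\psi(w)\det(1-w).
\]
Only elliptic elements contribute. So the characters of the $\Delta_\sigma$ are linearly independent on $\Ell(W)$, and we obtain an injection of permutation representations of $N$,
\[
\C[\Cusp(W)]\hookrightarrow\C[\Ell(W)].
\]

In rank one and in cases (ii) and (iii), the group $N$ acts trivially on $\Ell(W)$. Indeed, diagram automorphisms are inner on $W$ in types $A$ and $E_6$, and an elliptic class in type $D$ is determined by its characteristic polynomial. Hence $N$ acts trivially on $\Cusp(W)$ too, and any injection will do.

For the other groups of rank two, the two sets have the same size by Section~\ref{app:two}. Their permutation representations are therefore isomorphic. For a cyclic group this implies that the sets are isomorphic. If $N/\C^*W=S_3$, then $\overline W$ is the Klein four-group and $W$ contains reflections above its three nontrivial elements, so $W=G(4,2,2)$. Its elliptic classes are three scalars and one orbit of three classes. The sign representation of $S_3$ thus does not occur, so all orbits in $\Cusp(W)$ have size one or three. The permutation representation determines the number of each.
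\end{proof}

\section{Orbifolds and sheaves of algebras}\label{sec:orbifolds}

Fix an orbifold $\cX$ with a standard weighting.

\subsection{Charts}\label{sec:charts}
Let $x$ be a closed point with stabilizer $G_x$, and put $V=T_x\cX$ and $W=W_x$. \'Etale locally on the coarse space, $\cX$ is $[V/G_x]$ and $\cZ$ is $[(V/W)/(G_x/W)]$. So there is an affine scheme $S$, \'etale over both $\cZ$ and $V/W$, with a point $s$ over both $x$ and $0$, such that
\[
\cX\times_\cZ S\cong[V/W]\times_{V/W}S.
\]
Each component of the discriminant in $V/W$ is the image of a hyperplane, and is therefore unibranch at $0$. After shrinking $S$ around $s$, its preimage in $S$ is irreducible. The weights at all points over $S$ are then induced from the weights at $x$. We call such an $S$ a \emph{chart centered at $x$}. Finitely many charts cover $\cZ$. Over a chart, $\cE$ is the pullback of $\bigsqcup_{[w]}V^w/C_W(w)$.

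Let $\cV=\bigoplus_{k=0}^KT_\cX^{\otimes k}$, where $K$ bounds the orders of the stabilizers. Since $W_x$ acts faithfully on $T_x\cX$, each of its irreducible representations occurs in the fiber $\cV_x$. So $\cV$ is a projective generator over every chart. With $\Lambda=p_*\sEnd(\cV)^{\op}$, we obtain an equivalence
\begin{equation}\label{eq:morita}
p_*\sHom(\cV,-)\colon\Coh(\cX)\xrightarrow{\ \sim\ }\Coh(\Lambda).
\end{equation}
Over a chart, $\Lambda$ is Morita equivalent to the pullback of $A=\C[V]\rtimes W$.

\subsection{Strata}\label{sec:strata}
Let $\cZ_d\subset\cZ$ be the reduced locally closed substack where $\dim(T_x\cX)^{W_x}=d$, and let $\cX_d$ be its reduced preimage. In a chart centered on $\cZ_d$, the map $\cX_d\to\cZ_d$ is the pullback of $V^W\times BW\to V^W$. The weighted reflection groups $(W_x,T_x\cX)$ are thus \'etale locally constant along $\cZ_d$. Consequently the sets $\Cusp(W_x)$ and $\Ell(W_x)$ form finite \'etale covers $\cC_d$ and $\cE_d$ of $\cZ_d$. Lemma~\ref{lem:elliptic} gives an open and closed immersion
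\begin{equation}\label{eq:cusp}
\cC_d\hookrightarrow\cE_d.
\end{equation}
The description of $\cE$ over a chart shows that the $\cE_d$ are disjoint open substacks of $\cE$.

\subsection{Recognizing a canonical stack}

\begin{lem}\label{lem:recognize}
Let $\cB$ be a coherent algebra on $\cZ$ that, over each chart, is Morita equivalent to the pullback of a product of algebras $\C[U]\rtimes\Gamma$ as in \textup{(L3)}. Let $Y$ be the relative spectrum of its center. Suppose that over a dense open substack of $Y$ there is a $\cB$-module that is locally free over $\cO_Y$ and has simple fibers. Then there is a $\cZ$-linear equivalence $\Coh(\cB)\simeq\Coh(Y^{\can})$.
\end{lem}

\begin{proof}
Locally $Y$ is $U/\Gamma$ and $q\colon Y^{\can}\to Y$ is $[U/\Gamma]\to U/\Gamma$. Locally we also have $\cB=q_*\sEnd(\cP)^{\op}$ for a projective generator $\cP$ on $Y^{\can}$. Let $\iota\colon Y'\to Y^{\can}$ be the open substack where $q$ is an isomorphism, and put $\cA=\iota_*(\cB|_{Y'})$. The complement of $Y'$ has codimension at least two, so $\cA$ is locally $\sEnd(\cP)^{\op}$. Hence $\cA$ is an Azumaya algebra, $q_*\cA=\cB$, and $q_*\colon\Coh(\cA)\to\Coh(\cB)$ is an equivalence.

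After shrinking its domain, view the given module on $Y^{\can}$. Extend it to a coherent $\cA$-module and take the reflexive hull. Under a local splitting of $\cA$, the result corresponds to a reflexive sheaf of rank one. Such a sheaf is invertible, because $Y^{\can}$ is smooth. So $\cA$ is the endomorphism algebra of a vector bundle.
\end{proof}

\section{Semiorthogonal decompositions from chains of ideals}\label{sec:sod}

\subsection{One ideal}
The following is the sheaf version of the usual recollement attached to a heredity ideal.

\begin{lem}\label{lem:sod}
Let $\Lambda'$ be a coherent algebra on $\cZ$ and $\cJ\subset\Lambda'$ a coherent ideal. Suppose that, \'etale locally, there is a Morita equivalence of $\Lambda'$ with an algebra $C$ that takes $\cJ$ to $CeC$ for a heredity idempotent $e$. Then $\cB=\sEnd_{\Lambda'}(\cJ)^{\op}$ is locally Morita equivalent to $eCe$, and
\[
D(\Lambda')=\langle D(\Lambda'/\cJ),D(\cB)\rangle.
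\]
Both embeddings come from exact, $\cZ$-linear functors on coherent modules.
\end{lem}

\begin{proof}
The module $CeC=Ce\otimes_{eCe}eC$ is a summand of a finite sum of copies of $Ce$, and it has $Ce$ as a summand. It follows that $\cJ$ is locally projective and that $\cB$ is locally Morita equivalent to $eCe$. The adjoint functors $j_!=\cJ\otimes_\cB(-)$ and $j^*=\sHom_{\Lambda'}(\cJ,-)$ correspond locally to $Ce\otimes_{eCe}(-)$ and $M\mapsto eM$. So both are exact, and $j^*j_!$ is the identity. The cones of the counit maps $j_!j^*M\to M$ then give
\[
D(\Lambda')=\langle\ker j^*,\,j_!D(\cB)\rangle.
\]
The category $\ker j^*$ consists of the complexes whose cohomology is annihilated by $\cJ$. Since $\Lambda'/\cJ\otimes^{\mathbf L}_{\Lambda'}\Lambda'/\cJ=\Lambda'/\cJ$, the functor $D(\Lambda'/\cJ)\to D(\Lambda')$ is fully faithful. Its image is $\ker j^*$, by induction on the number of nonzero cohomology sheaves.
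\end{proof}

\subsection{Strategy for the proof of Theorem A}
By (L1) and (L2), the ideals $I_{<a}$ on the charts glue to a chain of ideals in $\Lambda$. By (L3), Lemma~\ref{lem:sod} applies at every step, and it decomposes $D(\cX)$ into derived categories of algebras $\cB_a$. It remains to identify these algebras, and this can be done at the generic points of their centers, where only cuspidal representations appear. There Lemma~\ref{lem:elliptic} matches the centers with components of $\cE$, and Lemma~\ref{lem:extend} rules out a Brauer twist.

\section{Proof of Theorem A}\label{sec:proof}

\subsection{Gluing the ideals}
Let $S$ be an affine scheme \'etale over $\cZ$. By \eqref{eq:morita}, a simple $\Lambda(S)$-module is given by a closed point $y$ of $\cX\times_\cZ S$ and a representation $\sigma\in\Irr W_y$. Define its level to be $\nu_{W_y}(\sigma)$. By (L1) this is well defined and is preserved by \'etale base change.

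If $S$ is a chart, the ideal $I_{<a}\subset A$ corresponds to an idempotent ideal of $\Lambda(S)$. By \eqref{eq:kill}, that ideal annihilates exactly the simple modules of level at least $a$. This description does not mention the chart. By Lemma~\ref{lem:ideals}, the ideals coming from two charts $S,S'$ agree on every affine open subset of $S\times_\cZ S'$. They descend to a coherent ideal $\cI_{<a}\subset\Lambda$.

Only finitely many levels $0=a_0<a_1<\cdots<a_k$ occur, since finitely many charts cover $\cZ$. Apply Lemma~\ref{lem:sod} to the successive quotients of the chain
\[
0=\cI_{<a_0}\subset\cI_{<a_1}\subset\cdots\subset\cI_{<a_k}\subset\Lambda.
\]
We obtain
\begin{equation}\label{eq:algebras}
D(\cX)=\langle D(\cB_{a_k}),\ldots,D(\cB_{a_0})\rangle,
\end{equation}
where $\cB_a$ is Morita equivalent to the pullback of $B_a$ over each chart. The embeddings are exact and $\cZ$-linear.

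\subsection{The centers}
Let $Y(a)$ be the relative spectrum of the center of $\cB_a$. By (L3) it is normal, and it is finite and representable over $\cZ$.

Consider a chart centered at a point $x$ of $\cZ_d$. Over it, $\bigsqcup_aY(a)$ is the pullback of a disjoint union of varieties $V^W\times Y'$, one for each block of $W=W_x$. Here $Y'$ is a cone with a single point over the origin of $V'/W$. It reduces to that point exactly when the block belongs to a cuspidal representation. Thus $\cC_d$ is an open substack of $\bigsqcup_aY(a)$, with $(x,\sigma)$ corresponding to the support of the simple module labelled by $\sigma$.

Every connected component $Y$ of $Y(a)$ meets some $\cC_d$. Indeed, a neighborhood of a general point of $Y$ maps into a single stratum, so the cone $Y'$ at that point is trivial. By \eqref{eq:cusp}, a dense open substack of $Y$ is isomorphic over $\cZ$ to a dense open substack of a connected component of $\cE$. Both components are normal and finite over $\cZ$, so both are the normalization of $\cZ$ in this common open substack. Hence they are isomorphic. Since \eqref{eq:cusp} is injective, distinct components of $\bigsqcup_aY(a)$ give distinct components of $\cE$.

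\subsection{The algebras}
We verify the hypothesis of Lemma~\ref{lem:recognize}. Let $\cC$ be a connected component of $\cC_d$ contained in $Y(a)$, and let $(W,V,\ell,\sigma)$ be the data attached to one of its points. Put $\cG=\cC\times_{\cZ_d}\cX_d$, with projection $\pi\colon\cG\to\cC$.

The pullback of $T_\cX$ to $\cG$ carries an action of the relative inertia of $\pi$. It also carries weights on the mirrors and a chosen isomorphism class of irreducible representations of that inertia. These data are \'etale locally constant. The frames that identify them with $(W,V,\ell,\sigma)$ form an $N_\sigma$-torsor on $\cG$, on which the relative inertia acts through $W\leq N_\sigma$. Extend $\sigma$ to $N_\sigma$ by Lemma~\ref{lem:extend}, and let $\cF$ be the associated vector bundle on $\cG$.

The sheaf $M=\pi_*\sHom(\cV|_\cG,\cF)$ on $\cC$ is a module over the pullback of $\Lambda$. In a chart, it corresponds to the $A$-module $\C[V^W]\otimes\sigma$. In particular it is annihilated by $\cI_{<a}$. The functor $j^*$ of Lemma~\ref{lem:sod} takes it to a $\cB_a|_\cC$-module, which corresponds locally to the module $\C[V^W]\otimes\sigma$ over the block $\C[V^W]\otimes\End(\sigma)$. This module is locally free with simple fibers.

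The union of the substacks $\cC$ is dense in $Y(a)$, so Lemma~\ref{lem:recognize} gives $\Coh(\cB_a)\simeq\Coh(Y(a)^{\can})$. Splitting each term of \eqref{eq:algebras} into connected components yields the decomposition in Theorem~A.

\subsection{Which components occur}
By (L4), we have $B_0=R$ and $Ae_0=\C[V]$ in each chart. So $Y(0)=\cZ$, and the right orthogonal of the last piece is $\ker p_*$. This is also the right orthogonal of $p^*D(\cZ)$, which proves (a).

At a general point of a branch component $B$, the group $W_x$ is cyclic of order $e$. Its $e-1$ nontrivial characters are cuspidal by Section~\ref{app:one}. They are powers of the determinant, so monodromy does not permute them. Over a dense open substack of $B$, the cover $\cC_{\dim\cX-1}$ is therefore trivial of degree $e-1$. This proves (b).

Finally, suppose that $\cE$ is smooth, so that $Y_i^{\can}=Y_i$. Consider the center of a chart. The simple $\Lambda$-modules there are in bijection with the simple modules of all the $\cB_a$, and hence with the points of $\bigsqcup_iY_i$ above it. Their number is $|\Irr W_x|$, which is also the number of points of $\cE$ above it. So $\bigsqcup_iY_i=\cE$. This proves (c) and completes the proof of Theorem~A.\qed

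\begin{rmk}\label{rmk:ranktwo}
Let $G\leq\GL(2,\C)$ be a reflection group and $\cX=[\C^2/G]$. Then $\cE$ consists of $\C^2/G$, an affine line for each conjugacy class of reflections, and a point for each remaining class. It is smooth, so all of these occur. If the reflections have order two, the lines are the normalized branch components. Mutating the exceptional objects to the right of the lines gives \eqref{eq:source}.
\end{rmk}

\subsection{Proof of Corollary B}
We start with a general observation. Let a finite reflection group preserve a lattice $M$ with a positive definite inner product. For each reflection $s$, let $\pm\beta_s$ be the primitive vectors negated by $s$. For $\gamma\in M$ we have $\gamma-s\gamma\in\Z\beta_s$, so these vectors form a reduced crystallographic root system. Taking them as coroots, we see that the weights $(\beta_s,\beta_s)$ are as in (ii).

In each case below, we attach such a vector $\beta_s$ to every automorphism $s$ that acts as a reflection at some point. Its length will depend only on the conjugacy class of $s$, and so will define a weighting of the orbifold.

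(a) Every automorphism of $(\C^*)^n$ is a group automorphism followed by a translation. So $G$ acts on the cocharacter lattice $M$, and each stabilizer acts on the tangent space as on $M\otimes\C$. Choose a $G$-invariant inner product on $M$.

(b) Again $G$ acts by affine maps. Let $M=\bigoplus_E\Hom(E,X)$, with one $E$ from each isogeny class of elliptic curves in $X$. Since $\End(E)=\Z$, a choice of nonzero tangent vector on each $E$ embeds $M\otimes\C$ equivariantly in $\operatorname{Lie}X$. If the linear part $s$ of an automorphism is a reflection, then the image of $1-s$ is an elliptic curve. So the root line of $s$ is spanned by a vector of $M$. As a representation of $W_x$, the tangent space is thus the sum of $M\otimes\C$ and a trivial representation. Choose a $G$-invariant inner product on $M$.

(c) The orbifold is algebraic by the Baily--Borel theorem. Suppose that $g\in\mathrm O^+(L)$ fixes a divisor in $\mathbb D$ pointwise, and $g\neq\pm1$. That divisor lies in the projectivization of an eigenspace. An eigenspace with eigenvalue other than $\pm1$ is isotropic, so its projective dimension is at most $n/2<n-1$. Therefore $\pm g$ is the reflection in a primitive vector $\beta\in L$; compare \cite[\S2]{GHS}. At a period point $\omega$, these vectors lie in the negative definite lattice $M=L\cap\omega^\perp$. As a representation of $W_\omega$, the tangent space $\Hom(\omega,\omega^\perp/\omega)$ is the sum of $M\otimes\C$ and a trivial representation. The weights $-(\beta,\beta)$ are standard.\qed

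\appendix
\section{Constructing the levels}\label{app}

We prove Proposition~\ref{prop:levels}. A real number $a$ stands for the level $(a,0)$. A weighted group of rank two that satisfies (ii) or (iii) is treated as a member of that family. Families (ii) and (iii) are disjoint, because of the conditions on the weights. Property (L4) is immediate in each construction.

\subsection{Rank at most one, and products}\label{app:one}
For the trivial group take $\nu=0$.

Let $W$ be cyclic of order $e$, acting on a line, with weight $\ell$. Put $\nu(\det^j)=j\ell$ for $0\leq j<e$. At level $0$ the corner algebra is $R$, and the multiplication map is $\C[V]\otimes_R\C[V]\to A$. For any reflection group, this is a map of free $R$-modules that is generically an isomorphism, so it is injective. The coordinate function has character $\det^{-1}$. Hence, for $j\geq1$, the projective module $A_{j\ell}e_{j\ell}$ is one-dimensional. This gives (L3), and shows that $\det^j$ is cuspidal. The other properties are clear.

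For a product $W'\times W''$, define the level additively. Properties (L1) and (L2) are inherited from the factors. Write $J'_b=A'_be'_bA'_b$, and similarly $J''_c$ and $J_a$. The filtration of $A=A'\otimes A''$ by the ideals $I_{<a}$ is the tensor product filtration, so
\[
J_a=\bigoplus_{b+c=a}J'_b\otimes J''_c.
\]
The idempotent $e'_{b_1}\otimes e''_{c_1}$ with $b_1+c_1=a$ annihilates $J'_b\otimes J''_c$ on either side unless $b_1\geq b$ and $c_1\geq c$, that is, unless $(b_1,c_1)=(b,c)$. Thus $A_ae_a$, $e_aA_a$ and $B_a$ are the corresponding sums of tensor products, and (L3) follows. This argument also applies if the word ``small'' is omitted from (L3).

From now on, $W$ acts irreducibly.

\subsection{Rank two}\label{app:two}
We remove the irreducible representations in stages, beginning with the trivial one at level $0$, which is treated as above. At each later stage we have a graded quotient $C=A/AeA$, where $e$ corresponds to the $N$-stable set of representations already removed. By \eqref{eq:ext}, the algebra $C$ has global dimension at most two. Therefore
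\begin{equation}\label{eq:kernel}
\text{the kernel of a map between finitely generated projective $C$-modules is projective.}
\end{equation}
We work with graded modules and homogeneous maps. Up to shift, the indecomposable graded projectives are the modules $P_\chi=C\otimes_{\C W}\chi$, where $\chi$ has not been removed.

The algebra $C$ is supported on the discriminant. For a mirror $H$, let $e_H$ be the order of its pointwise stabilizer. We maintain the following condition: the simple $C$-modules at $v\in H\setminus0$ are the $L(v,\det^j)$ with $j_H\leq j<e_H$, for an integer $j_H$. Initially $j_H=1$.

\subsubsection{Suppose that $C$ has a nonzero finite-dimensional submodule}
The largest one is the kernel of a map $C\to C^2$ given by high powers of the basic invariants. It is projective by \eqref{eq:kernel}. Let $F$ be the set of $\chi$ for which $P_\chi$ has the least nonzero dimension. This set is $N$-stable.

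By \eqref{eq:kernel} and minimality, any nonzero map from $P_\chi$, $\chi\in F$, to a projective is injective. Hence $\Hom(P_\chi,P_\psi)$ is $\C$ for $\chi=\psi$ in $F$, and is zero for $\chi\neq\psi$ in $F$. Let $K$ be the kernel of the evaluation map
\[
\bigoplus_{\chi\in F}P_\chi\otimes\Hom(P_\chi,C)\to C.
\]
It is projective, and $\Hom(P_\chi,K)=0$ for $\chi\in F$. If $K\neq0$, intersect it successively with the kernels of the projections to the summands $P_\chi$. The last nonzero intersection is projective and embeds in some $P_\chi$. By minimality it is isomorphic to $P_\chi$, a contradiction. So $F$ defines a heredity idempotent with semisimple corner algebra. Remove $F$. The integers $j_H$ do not change.

\subsubsection{Suppose that $C\neq0$ has no nonzero finite-dimensional submodule}
Then $j_H<e_H$ for some $H$. Let $a$ be the minimum of $j_H\ell(H)$ over such mirrors, and let $\Omega$ be the set of these mirrors that attain it. Put
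\[
Q=\bigoplus_{H\in\Omega}\C[H\setminus0]\otimes{\det}^{j_H},\qquad
O=\Bigl(\bigoplus_{H\in\Omega}\C[H]\Bigr)^W.
\]
The ring $O$ is finite over $R$, and is a product of polynomial rings in one variable, one for each orbit in $\Omega$. The group $N$ acts compatibly on $C$, $Q$ and $O$.

Choose a homogeneous $f\in R$ of positive degree that does not vanish identically on any mirror. Then $C$ has no $f$-torsion. Away from the origin we are \'etale locally in the situation of rank one. This shows that $Q$ is a projective $C[1/f]$-module with endomorphism ring $O[1/f]$, and that the evaluation map
\begin{equation}\label{eq:eval}
Q\otimes_{O[1/f]}\Hom(Q,C[1/f])\to C[1/f]
\end{equation}
is injective.

Call a finitely generated graded $C$-submodule $L\subset Q$ with $L[1/f]=Q$ a \emph{lattice}. Write $Q$ as the image of a homogeneous idempotent $\epsilon$ on $P[1/f]$, with $P$ a graded free $C$-module. For large $k$, the lattice $L_0=Q\cap P$ is the kernel of $f^k(1-\epsilon)\colon P\to P$, so it is projective. Every lattice lies in some $f^{-k}L_0$. By \eqref{eq:kernel}, a finite intersection of projective lattices is again a projective lattice.

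Let $o_1,\ldots,o_t$ be homogeneous generators of the $R$-module $O$, and put
\[
L_1=\{q\in L_0: o_iq\in L_0\text{ for all }i\}.
\]
This lattice is stable under $O$. It is projective, being the kernel of the map
\[
L_0^{t+1}\to(f^{-k}L_0)^t,\qquad(q,q_1,\ldots,q_t)\mapsto(o_iq-q_i)_i.
\]
It is stable under $\C^*W$, which has finite index in $N$. So $L=\bigcap_{n\in N}nL_1$ is a projective lattice stable under both $O$ and $N$.

The ring $\End(L)$ is finite over $R$ and lies between $O$ and $O[1/f]$, so it equals $O$. The graded $O$-modules $L$ and $\Hom(L,C)$ have no $f$-torsion, so they are projective. The module $L\otimes_O\Hom(L,C)$ then has no $f$-torsion, and it injects into $C$ by \eqref{eq:eval}. Thus the set $F$ of representations $\chi$ with $P_\chi$ a summand of $L$ defines a heredity idempotent whose corner algebra is Morita equivalent to $O$. The set $F$ is $N$-stable, and it has one element for each orbit in $\Omega$. Remove $F$ and give it level $a$. This raises $j_H$ by one for $H\in\Omega$ and leaves the other $j_H$ unchanged.

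\subsubsection{Conclusion}
The process stops because $\Irr W$ is finite. The levels given at steps of the second kind increase strictly. Give the steps of the first kind any real levels that keep the whole sequence strictly increasing. Then (L3) holds. The module $L(v,\det^j)$, for $v\in H\setminus0$, is removed at level $j\ell(H)$, which is (L2). The function is $N$-invariant. We obtain (L1) by making the construction for one group in each isomorphism class and transporting it to the others.

The non-cuspidal representations are the trivial one and $e_H-1$ others for each orbit of mirrors $H$. Their number equals the number of non-elliptic conjugacy classes. Hence $|\Cusp(W)|=|\Ell(W)|$.

\subsection{Weyl groups: the first coordinate}\label{app:weyl}
Let $\bG$ be the adjoint simple group in (ii), so that $V$ is a Cartan subalgebra. Let $\cN$ be the nilpotent cone and $\cS$ the Springer sheaf on it. For $x\in\cN$, let $Z_x$ be the centralizer, $\Pi_x$ its component group, and $\Fl_x$ the Springer fiber. The Springer correspondence attaches to each $\chi\in\Irr W$ a pair $(x,\xi)$ with $\xi\in\Irr\Pi_x$. We normalize all Weyl group actions so that the trivial representation corresponds to $x=0$. We use the following known results.
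\begin{enumerate}
\item[(S1)] There is an isomorphism $\Ext^*_\bG(\cS,\cS)\cong A$ of algebras over $H^*(B\bG)=R$, with $V^*$ in degree two \cite{Lus95,Kato,PV}. The summand of $\cS$ indexed by $\chi$ is the intersection complex of $(x,\xi)$.
\item[(S2)] Springer fibers have no odd cohomology \cite{DLP}.
\item[(S3)] In the equivariant derived category of $\cN$, the summands of $\cS$ are orthogonal in both directions to all other simple perverse sheaves \cite{RR}.
\item[(S4)] If $x$ lies in the Lie algebra of a Levi subgroup $\bL$, then $H^*(\Fl_x)\cong\Ind_{W_\bL}^WH^*(\Fl_x^\bL)$ as ungraded representations of $W\times\Pi_x^\bL$; see \cite{Lus04} and \cite[\S3.3]{Ree}.
\end{enumerate}

Extend the inner product in (ii) to an invariant form on the Lie algebra. If $\chi$ corresponds to $(x,\xi)$ and $h$ is the semisimple element of an $\mathfrak{sl}_2$-triple containing $x$, put
\[
\nu^1(\chi)=(h,h).
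\]
In type $A_1$ this agrees with Section~\ref{app:one}. An isomorphism of weighted groups is a scalar multiple of an isomorphism of root systems, so $\nu^1$ satisfies (L1).

The number $(h,h)$ increases strictly along the closure order on orbits. To see this, let $\lambda$ be the Jordan type of $\ad x$. Then $(h,h)$ is a fixed positive multiple of $\sum_i(\lambda_i^3-\lambda_i)$, which increases strictly along the dominance order. Passing to a larger orbit increases $\lambda$ in that order, and it changes $\lambda$, since the number of parts is $\dim Z_x$.

\subsubsection{The chain of ideals}
This argument is essentially that of \cite{Kato,PV}. Call a local system on an orbit \emph{Springer} if it occurs in the correspondence. The extension by zero of an irreducible local system is indecomposable and has a nonzero map to a shift of its intersection complex. By (S3), on a given orbit there are thus no equivariant Ext groups between Springer and non-Springer local systems. For the same reason, and by Verdier duality, only Springer local systems occur in the stalks and costalks of $\cS$.

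Let $\cN_a\subset\cN$ be the open set where $(h,h)\geq a$. Let $i$ be the inclusion of the union of the orbits with $(h,h)=a$, each of which is closed in $\cN_a$. Let $\cN_{>a}$ be the complement. By (S2), the complexes $i^*\cS$ and $i^!\cS$ have only even cohomology. They are sums of even shifts of local systems, because each $H^*(BZ_x^\circ)$ is even. By induction on $a$, the long exact sequence of the pair splits into short exact sequences
\[
0\to\Ext^*_\bG(i^*\cS,i^!\cS)\to\Ext^*_\bG(\cS|_{\cN_a},\cS|_{\cN_a})\to\Ext^*_\bG(\cS|_{\cN_{>a}},\cS|_{\cN_{>a}})\to0.
\]
Suppose inductively that the middle term is $A_a$. The summand $e_a\cS|_{\cN_a}$ is $i_*\cL$, where $\cL$ contains a shift of every Springer local system on these orbits. So $i^*\cS$ and $i^!\cS$ are summands of sums of shifts of $\cL$. It follows that
\[
A_ae_a=\Ext_\bG^*(\cL,i^!\cS),\qquad e_aA_a=\Ext_\bG^*(i^*\cS,\cL)
\]
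are projective over $B_a=\Ext_\bG^*(\cL,\cL)$, and that their tensor product is the left term of the sequence. Hence $e_a$ is a heredity idempotent and the right term is $A_a/A_ae_aA_a$, which continues the induction.

The Ext algebra of the regular local system on the orbit of $x$ is $H^*(BZ_x^\circ)\rtimes\Pi_x$, and $H^*(BZ_x^\circ)$ is a polynomial ring. By the orthogonality above, the Springer local systems account for a direct factor of this algebra. So $B_a$ is Morita equivalent to the product of these direct factors.

\subsubsection{Induction}
Let $\bL$ be the centralizer of $v\in V$, so that $W_v=W_\bL$. Let $\sigma\in\Irr W_\bL$ correspond to $(x,\xi)$. An $\mathfrak{sl}_2$-triple for $\bL$ is also one for $\bG$, so $a=\nu^1(\sigma)$ is the value of $(h,h)$ on the $\bG$-orbit of $x$.

The multiplicity space $H^*(\Fl_x^\bL)_\xi$ is the sum of $\sigma$ and of representations attached to strictly larger $\bL$-orbits. By (S4), it induces to $H^*(\Fl_x)_\xi$, whose constituents all have $\nu^1\geq a$. In particular, for every $\sigma$, all constituents of $\Ind\sigma$ have $\nu^1\geq\nu^1(\sigma)$.

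Since $H^*(\Fl_x)_\xi\neq0$, some $\xi'\in\Irr\Pi_x$ occurs in $H^*(\Fl_x)$ and contains $\xi$ on restriction. It is Springer, as it occurs in a stalk of $\cS$. So $H^*(\Fl_x)_\xi$ contains the representation attached to $(x,\xi')$, which has $\nu^1=a$. By the inequality just proved, this representation cannot come from the constituents attached to larger $\bL$-orbits. It therefore lies in $\Ind\sigma$, and $\nu^1$ satisfies (L2).

\subsection{Weyl groups: the second coordinate}\label{app:second}
It remains to remove the reflections from the blocks of $\nu^1$. We recall the component groups from \cite[Chapters 6 and 8]{CM}. Each $\Pi_x$ is an elementary abelian $2$-group or one of $S_3,S_4,S_5$. The last two occur only when $Z_x^\circ$ is unipotent. In type $A$ the group is trivial, so there we simply take $\nu=\nu^1$.

Decompose $H^*(BZ_x^\circ)\rtimes\Pi_x$ according to the irreducible representations of the kernel of the action. The list shows that each block is Morita equivalent to $\C[U]\rtimes\Gamma$, with $\Gamma\leq\GL(U)$ an elementary abelian $2$-group or $S_3$. In either case
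\begin{equation}\label{eq:split}
U=U_0\oplus U_1,\qquad\Gamma=\Gamma_0\times\Gamma_1,
\end{equation}
where $\Gamma_0\leq\GL(U_0)$ is a product of Weyl groups of types $A_1$ and $A_2$, and $\Gamma_1\leq\GL(U_1)$ is small. For a diagonal $2$-group, take $U_0$ to be spanned by the coordinate axes negated by its reflections. A copy of $S_3$ that contains a reflection acts as the Weyl group of type $A_2$. Blocks of products of Weyl groups also have the form \eqref{eq:split}. The branch divisors $D\subset U/\Gamma$ correspond to the irreducible factors of $\Gamma_0$.

\subsubsection{Marking a module on each divisor}
We will use the following comparison. Near $v\in V$, the algebras $\C[V]\rtimes W$ and $\C[V]\rtimes W_v$ are \'etale locally Morita equivalent. By (L2) for $\nu^1$ and Lemma~\ref{lem:ideals}, the equivalence matches their chains of ideals, and therefore their corner algebras.

Over a general point of a branch divisor $D$, the block has exactly two simple modules. They come from simple $A$-modules $L(v,\sigma)$ and $L(v,\sigma')$. By the comparison, $\sigma$ and $\sigma'$ are the only two representations in one block of $W_v$. Hence they differ on exactly one irreducible factor of $W_v$, and on that factor they are attached to the same nilpotent orbit.

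No automorphism of the weighted factor exchanges them. Indeed, a diagram automorphism that fixes the orbit of $x$ acts trivially on $\Irr\Pi_x$. In types $A$, $D_4$ and $E_6$, this is because $\Pi_x$ is trivial, $S_2$ or $S_3$. In type $D_n$ with $n>4$, it is because the centralizer of $x$ in $\mathrm O(2n)$ has abelian component group.

Fix a total order on the isomorphism classes of pairs consisting of an irreducible weighted Weyl group and an irreducible representation. Of the two modules, \emph{mark} the one that comes later on the factor where they differ. Twisting the Morita equivalence by a character of $\Gamma_0$, we arrange that, at a general point of each $D$, the reflection acts on the marked module by $-1$.

If $\chi$ corresponds to $\xi_0\boxtimes\xi_1\in\Irr(\Gamma_0\times\Gamma_1)$, put
\[
\nu^2(\chi)=\nu^1_{\Gamma_0}(\xi_0),\qquad\nu(\chi)=(\nu^1(\chi),\nu^2(\chi)),
\]
where all mirrors of $\Gamma_0$ have weight one. We have already constructed the chain for $\Gamma_0$, and its blocks are Morita equivalent to polynomial rings. Tensoring that chain with $\C[U_1]\rtimes\Gamma_1$ and applying Lemma~\ref{lem:refine} gives (L3).

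\subsubsection{Invariance and induction}
The number $\nu^2(\chi)$ has an intrinsic description. For each $D$, ask which of the two simple modules over a general point of $D$ are quotients of the projective module indexed by $\chi$. For a factor $A_1$, the answers ``unmarked'' and ``marked'' contribute $0$ and $1$. For a factor $A_2$, the answers ``unmarked'', ``both'' and ``marked'' contribute $0$, $1$ and $4$. The factor has type $A_2$ exactly when the answer ``both'' occurs for some representation in the block. So $\nu^2$ is preserved by every \'etale local Morita equivalence that respects the markings. In particular (L1) holds.

For (L2), let $\sigma\in\Irr W_v$ and $a=\nu^1(\sigma)$. The part of $L(v,\sigma)$ on which $\nu^1=a$ is a simple module over one block $\C[U]\rtimes\Gamma$. It is given by a point $u\in U$ and a representation $\zeta_0\boxtimes\zeta_1$ of $\Gamma_u=\Gamma_{0,u}\times\Gamma_{1,u}$. The constituents of $\Ind\sigma$ with $\nu^1=a$ correspond to those of $\Ind_{\Gamma_u}^\Gamma(\zeta_0\boxtimes\zeta_1)$. By (L2) in type $A$, the least value of $\nu^2$ among them is $\nu^1_{\Gamma_{0,u}}(\zeta_0)$.

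On the other hand, the comparison above identifies $\C[U]\rtimes\Gamma_u$ near $u$ with the block of $\sigma$ for $W_v$, \'etale locally and up to Morita equivalence. It respects the markings, since they were defined in terms of the simple equivariant sheaves alone. Therefore $\nu^1_{\Gamma_{0,u}}(\zeta_0)=\nu^2(\sigma)$, which proves (L2).

\subsection{The groups $G(m,1,n)$}
Let $\ell_0$ be the weight of the coordinate hyperplanes and $\ell_1$ the weight of the other mirrors. The irreducible representations are indexed by multipartitions $\lambda=(\lambda^0,\ldots,\lambda^{m-1})$ of $n$, where $\lambda^j$ belongs to the $j$th power of the defining character of $\mu_m$. Put
\[
\nu(\lambda)=\ell_0\sum_jj\,|\lambda^j|+\nu_{S_{|\lambda^0|}}(\lambda^0),
\]
where the symmetric group has weight $\ell_1$. The second term is at most $\ell_1(n^3-n)/6$, which is less than $\ell_0$. Property (L1) holds because $N=\C^*W$.

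The chain of ideals for $\mu_m^n$ from Section~\ref{app:one} is stable under $S_n$. Its crossed product with $S_n$ is the chain defined by the first term of $\nu$. The corner algebras are Morita equivalent to products of the algebras
\[
\bigl(\C[x_1^m,\ldots,x_{n_0}^m]\rtimes S_{n_0}\bigr)\otimes\C[S_{n_1}\times\cdots\times S_{n_{m-1}}],\qquad n_0+\cdots+n_{m-1}=n.
\]
Refining by the chain for $S_{n_0}$, with the help of Lemma~\ref{lem:refine}, gives (L3).

A stabilizer $W_v$ is conjugate to $G(m,1,k)\times S_\mu$, where $S_\mu$ is a Young subgroup of $S_{n-k}$. Let $\lambda\boxtimes\tau$ be one of its irreducible representations. For each constituent of $\Ind(\lambda\boxtimes\tau)$, the first term of $\nu$ is at least $\ell_0\sum_jj|\lambda^j|$. Equality holds exactly for the multipartitions $(\kappa,\lambda^1,\ldots,\lambda^{m-1})$, where $\kappa$ occurs in the representation of $S_{|\lambda^0|+n-k}$ induced from $\lambda^0\boxtimes\tau$. So (L2) follows from (L2) in type $A$. This completes the proof of Proposition~\ref{prop:levels}.\qed

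\end{document}
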